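\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PLS}{\textsf{PLS}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Pareto-Improving Debt Swap Dynamics are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{debt swap}, two banks exchange claims of equal face value. The swap is \emph{semi-positive} if one of them gains and the other does not lose. Such swaps harm no bank in the network, so every sequence of them terminates. Froese, Hoefer and Wilhelmi asked whether a local optimum of these dynamics can be reached in polynomial time.

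We show that semi-positive swaps simulate every polynomial-space computation, regardless of the order in which they are chosen. Hence it is \PSPACE-complete to find any local optimum that is reachable from a given network, even if no sequence of swaps has to be reported. Hardness holds for trees in which every bank has at most one creditor and two debtors. It therefore applies to every monotone allocation rule, including edge-ranking and proportional payments.

Reachability of a given network by semi-positive swaps is also \PSPACE-complete. It is \PSPACE-hard to approximate the best reachable assets of a bank within $2^{\mathrm{poly}(n)}$, and the best reachable sum of assets within $n/4$. In contrast, in trees whose liabilities never bind, we reach a local optimum with at most $n^2$ swaps, for arbitrary degrees.
\end{abstract}

\section{Introduction}

When banks owe money to one another, the value of a claim depends on the entire network of debts. A defaulting bank pays only part of what it owes, and its creditors may default in turn. Small changes to the network can therefore have a large effect on the payments. It is natural to ask how far banks can improve the network through voluntary agreements.

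Debt swaps, introduced by Papp and Wattenhofer~\cite{PW}, are among the simplest such agreements. Two creditors exchange two claims with the same liability. They can never both profit strictly. It can happen, however, that one profits and the other is indifferent. Such a \emph{semi-positive} swap is a Pareto-improvement for all banks~\cite{PW,FHW}. This yields a decentralized process to which no participant has a reason to object, and which must stop in a local optimum.

Froese, Hoefer and Wilhelmi~\cite{FHW} initiated the algorithmic study of this process. For edge-ranking payments they obtained polynomial bounds in two cases: when a fixed bank profits from every swap, and when the number of active incoming edges per bank is constant and residual liabilities are sufficiently large. Their main open problem, \textsc{SemiSwap}, asks whether a local optimum can be reached in polynomial time in general. For optimization and reachability with semi-positive swaps they proved \NP-hardness. Their \PLS- and \PSPACE-completeness results concern swaps that may hurt a participating creditor.

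\paragraph{Contribution and Techniques}
We show that local optimization, global optimization and reachability with semi-positive swaps are all \PSPACE-hard. Our main result, Theorem~\ref{thm:main}, turns a polynomial-space computation into a tree-shaped network. All maximal sequences of semi-positive swaps from this tree end in the same network, and this network displays the result of the computation. In particular, the answer to the open problem is negative. The obstacle goes beyond the length of the sequences: unless $\textsf{P}=\PSPACE$, no efficient method of any kind can name a network in which the process might stop. Table~\ref{tab:results} lists the consequences.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||c|c}
Semi-positive swaps & Known~\cite{FHW} & This paper\\\hline\hline
Reachable local optimum & \textsf{P} in special cases & \PSPACE-complete (Thm.~\ref{thm:local})\\\hline
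Assets of one bank & $n^{1/2-\eps}$, \NP-hard & $2^{\mathrm{poly}(n)}$, \PSPACE-hard (Thm.~\ref{thm:opt})\\\hline
Sum of assets & $n^{1/2-\eps}$, \NP-hard & $n/4$, \PSPACE-hard (Thm.~\ref{thm:opt})\\\hline
Reachability & \NP-hard & \PSPACE-complete (Thm.~\ref{thm:reach})
\end{tabular}
\caption{Main results. The middle rows state approximation factors for $n$ banks.}\label{tab:results}
\end{table}

The difficulty is monotonicity. In a typical local search problem a single objective increases, while the gadgets of a reduction can be reset freely. Here the assets of \emph{every} bank are non-decreasing. A gadget can be reused only after its payments have been raised. The funds for this must be in the network from the start, and no order of swaps may release them early.

In Section~\ref{sec:characterization} we describe semi-positive swaps in trees as exchanges of subtrees. An edge that is almost fully paid acts as an equality test, since only subtrees of nearly equal weight can be exchanged across it. These edges cut the tree into \emph{zones}. In Section~\ref{sec:dynamics} we first build a tree that performs a Boolean computation as long as an outside party keeps raising the assets of its leaves. We then prove a doubling lemma. It adds banks that play the outside party for two cycles and afterwards return to their initial positions. The enlarged tree needs outside help only half as often, so after $k$ applications we obtain $2^k$ cycles without any help.

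A separate supplier for each leaf would multiply the size of the tree in every application. We avoid this by moving whole zones, one at a time, to a small number of stations, where all zones use the same suppliers. The numbers of zones and suppliers then grow only additively.

The equality tests are essential. Without them a local optimum of a tree can be reached with $n^2$ swaps (Proposition~\ref{prop:easy}). Large numbers are essential as well, because with integral payments every swap raises the sum of assets by at least one. Sections~\ref{sec:opt} and~\ref{sec:reach} treat optimization and reachability.

\paragraph{Related Work}
The clearing model is due to Eisenberg and Noe~\cite{EN}. General monotone rules and edge-ranking rules are studied in~\cite{CH,BHS}, and efficient algorithms for piecewise-linear rules are given in~\cite{BHH}. Other operations that improve clearing include claims trades~\cite{HVW,HHW} and portfolio compression~\cite{CMPS}.

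The closest work is~\cite{FHW}. Our Lemma~\ref{lem:tree} is a tree version of its characterization by extension swaps, and Proposition~\ref{prop:easy} uses its top-down order of stages. That paper also exhibits an exponentially long sequence of semi-positive swaps for proportional payments. Its \NP-hardness results in Table~\ref{tab:results} hold with polynomially bounded numbers, a regime that our lower bounds do not address.

\PSPACE-hardness of finding a reachable local optimum is usually derived from a tight \PLS-reduction~\cite{JPY,SY}. Our reduction is a direct simulation. Restoring auxiliary gadgets by running them backwards follows the idea of uncomputation due to Bennett~\cite{Bennett}. Reachability by pairwise exchanges is known to be \PSPACE-complete in some allocation problems~\cite{Ito,Igarashi}. The exchanges there can be undone, whereas semi-positive swaps never lead back to an earlier network.

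\section{Model and Preliminaries}\label{sec:model}

\paragraph{Financial Networks}
We use the model of~\cite{FHW}. A \emph{financial network} is a directed multigraph without loops on $n$ banks. An edge $e$ leads from a debtor to a creditor and has a positive integer \emph{liability} $l_e$. Each bank has non-negative integer \emph{external assets}. Numbers are encoded in binary. A \emph{monotone allocation rule} specifies the payment on each edge as a non-decreasing function of the debtor's assets. No edge is overpaid, and each bank pays out the minimum of its assets and its total liabilities. The \emph{total assets} $a_v$ of a bank are its external assets plus its incoming payments. The \emph{clearing state} is the greatest solution of these conditions.

Under an \emph{edge-ranking} rule a bank pays its debts in a fixed order. Under the \emph{proportional} rule it pays the same fraction of each. In both cases the clearing state can be computed in polynomial time~\cite{BHS,EN}. Our upper bounds for general networks assume this property. Our lower bounds hold for every monotone rule.

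\paragraph{Debt Swaps}
A \emph{debt swap} takes two edges with equal liabilities and four distinct endpoints, and exchanges their creditors. It is \emph{semi-positive} if the total assets of one creditor increase and those of the other stay the same. A network without such a swap is a \emph{local optimum}.

For every monotone rule, a semi-positive swap does not decrease the total assets of any bank~\cite[Section~3]{FHW}. Thus no network occurs twice in a sequence of semi-positive swaps. A network is \emph{reachable} from $\F$ if such a sequence leads to it. A sequence is \emph{maximal} if it cannot be extended.

\section{Characterization}\label{sec:characterization}

\subsection{Swaps in Trees}

Consider a rooted tree in which each bank $v$ other than the root has a single outgoing edge, which leads to its parent $\pa(v)$ and has liability $l_v$. Every node counts as its own ancestor and descendant. The \emph{weight} $w(v)$ is the sum of the external assets in the subtree of $v$. We call the network a \emph{debt tree} if all external assets are positive and $w(v)\le l_v$ for every non-root $v$. In a debt tree, $a_v=w(v)$ under every monotone rule.

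We write $(y,x)$ for the swap of the outgoing edges of $y$ and $x$. Suppose $\pa(y)$ is a proper ancestor of $\pa(x)$. Then $x$ is the \emph{lower node} of the swap, and $w(y)-w(x)$ is its \emph{gain}. Its \emph{path} consists of the nodes from $\pa(x)$ up to, but excluding, $\pa(y)$.

\begin{lemma}\label{lem:tree}
The semi-positive swaps in a debt tree are exactly the swaps $(y,x)$ with $l_x=l_y$ such that
\begin{enumerate}
\item[(1)] $\pa(y)$ is a proper ancestor of $\pa(x)$, and $y$ is not an ancestor of $x$,
\item[(2)] the gain $\delta$ is positive, and $w(v)+\delta\le l_v$ for every $v$ on the path.
\end{enumerate}
The result is a debt tree. The weights on the path rise by $\delta$, and all others are unchanged.
\end{lemma}

\begin{proof}
If $y$ is an ancestor of $x$, the swap disconnects $y$ from $\pa(y)$. Then $\pa(y)$ loses at least the external assets of $y$. So assume that neither debtor is an ancestor of the other, and name them so that $\delta=w(y)-w(x)\ge0$. The result is a tree, in which the assets of each bank are at most its new weight.

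If $\delta=0$, no weight changes. If $\delta>0$ and $\pa(y)$ is not an ancestor of $\pa(x)$, the weight of $\pa(y)$ drops. In the remaining case exactly the weights on the path change, each by $+\delta$. If one of them exceeds its liability, the excess does not reach $\pa(y)$, which loses assets. Otherwise $\pa(x)$ gains and $\pa(y)$ is indifferent. Finally, (1) implies that the four endpoints are distinct.
\end{proof}

\subsection{Typed Trees}

It is convenient to allow negative numbers, and to separate the two roles of a liability as a label and as a capacity.

\begin{definition}[Typed Tree]
A \emph{typed tree} is a rooted tree in which every node has a \emph{type} and a rational \emph{own weight} of either sign. Types are linearly ordered and strictly increase towards the root. The weight $w(v)$ is the sum of the own weights in the subtree of $v$. A node is \emph{fixed} if no other node has its type.

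Some fixed nodes, including the root, are \emph{barriers}. A barrier has a \emph{capacity} of at most $1/10$, and its weight lies between $0$ and its capacity. It has exactly one child, its \emph{head}, which is fixed and is not a barrier.
\end{definition}

We say that $y$ \emph{sees} $x$ if they have the same type and $\pa(y)$ is a proper ancestor of $\pa(x)$. The swap $(y,x)$ then \emph{crosses} the barriers on its path. It is \emph{available} if its gain is positive and does not raise the weight of any barrier above its capacity. An available swap is also called a \emph{move}.

\begin{lemma}\label{lem:realize}
Given a typed tree, we can compute in polynomial time a debt tree of the same shape whose sequences of semi-positive swaps are exactly the sequences of moves. Throughout, $a_v=c\,(w(v)+\kappa_v)$ for constants $c>0$ and $\kappa_v$.
\end{lemma}

\begin{proof}
Number the types $1,2,\dots$ in increasing order, and let $r(v)$ be the number of the type of $v$. Let $Y$ be a positive integer that exceeds all absolute own weights, and put $\kappa_v=Y(2n)^{r(v)}$. Give $v$ external assets equal to its own weight plus $\kappa_v-\sum_{u}\kappa_u$, where $u$ ranges over its children. This amount is positive. Swaps preserve the types of the children of every node. Hence the subtree of $v$ always has external assets $w(v)+\kappa_v$.

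The liability of a barrier $v$ is $\kappa_v$ plus its capacity. The liability of any other node $v$ is $\kappa_{\mathrm{root}}+r(v)$, which exceeds the sum of all external assets. Two liabilities agree exactly if the types agree. Multiply all numbers by a common denominator $c$. Since no node has a proper ancestor of its own type, Lemma~\ref{lem:tree} gives the claim.
\end{proof}

\paragraph{Zones and Loads}
The \emph{zone} of a barrier $Z$, also denoted by $Z$, is the set of nodes whose nearest proper barrier ancestor is $Z$. We use the following consequence of the definitions throughout.
\begin{quote}
Suppose $y$ sees $x$. If both lie in one zone, then $(y,x)$ is available whenever its gain is positive. Otherwise it is available only if its gain lies in $(0,1/10]$.
\end{quote}
The \emph{value} of a barrier is its weight. The value of any other node is its own weight. A \emph{load} is a vector of values, one per node. The shape of the tree and the load determine all own weights.

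The \emph{local descendants} of a non-barrier $v$ are its descendants in its own zone. For a vector $\gamma$ indexed by nodes, $\gamma[v]$ denotes its sum over the local descendants of $v$, and $\gamma[Z]$ its sum over zone $Z$. If $\gamma$ is the load, then $w(v)=\gamma[v]$.

\section{Debt Swap Dynamics}\label{sec:dynamics}

The main result of the paper is the following simulation.

\begin{theorem}\label{thm:main}
Let $\mathcal L$ be a language in \PSPACE. From a word $\omega$ we can compute in polynomial time a debt tree $\F$ and two distinct networks $\F^+$ and $\F^-$ with the following property. Every maximal sequence of semi-positive swaps from $\F$ ends in $\F^+$ if $\omega\in\mathcal L$, and in $\F^-$ otherwise.
\end{theorem}

\subsection{Machines}

A machine is a typed tree that works in phases. Before each phase, an outside party sets the values of certain leaves. The tree then makes moves until none is left. We allow the outside party a common shift $t$ of the leaf values, and a small disturbance $\nu$ of the barriers.

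\begin{definition}[Machine]\label{def:machine}
A \emph{machine} with $q$ phases and horizon $R$ consists of the following.
\begin{itemize}
\item Nodes with types, barriers and capacities, and tree shapes $C_{m,s}$ on these nodes for $0\le m<R$ and $0\le s\le q$. These are the \emph{rest configurations}. We identify $C_{m,q}$ with $C_{m+1,0}$.
\item A set of leaves called \emph{ports}, partitioned into sequences called \emph{lines}. Nodes that are neither ports nor barriers are \emph{plain}.
\item Rational vectors indexed by nodes: \emph{patterns} $\alpha_0,\dots,\alpha_{q-1}$, \emph{rates} $\rho$ and \emph{drifts} $\varphi$. Rates are positive integers on ports and zero elsewhere. Rates and drifts are constant on each line. On plain nodes all patterns agree and the drift is zero. On the root all these vectors are zero.
\item A \emph{tolerance} $\theta\in(0,1/10]$. A \emph{noise} is a vector with entries in $[0,\theta]$ on barriers and zero elsewhere.
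\item Two distinct zones $J,K$, and orderings $\sigma_0,\dots,\sigma_{q-1}$ of all zones that begin with $J$ and end with $K$.
\end{itemize}
It must satisfy four conditions, where $0\le s<q$.
\begin{enumerate}
\item[(M1)] For every $m<R$, every rational $t$ and every noise $\nu$, the shape $C_{m,s}$ with load
\[\alpha_s+m\varphi+t\rho+\nu\]
is a typed tree. Every maximal sequence of moves from it ends in $C_{m,s+1}$. Its first move has its lower node in $K$. Its last move crosses $J$ and has gain greater than $\theta$. At the end, each barrier $b$ has value $\alpha_{s+1}(b)+m\varphi(b)+\nu(b)$, where $\alpha_q=\alpha_0+\varphi$. We call such a sequence \emph{phase $s$ of cycle $m$}.
\item[(M2)] In a rest configuration, no node sees a node in its own zone. Distinct nodes $x,y$ of one type have $\rho[x]=\rho[y]>0$, and every zone has $\rho[Z]\ge5$.
\item[(M3)] In $C_{m,s}$, the ports of each line lie in distinct zones, and their order in the line agrees with $\sigma_s$.
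\item[(M4)] Each node lies in the same zone in all $C_{m,0}$. Each barrier lies in the same zone in all rest configurations. In $C_{m,s}$, the sums $\rho[Z]$ and $\varphi[Z]$ depend only on $Z$. For $s\ge1$, the sums $\alpha_s[Z]$ and $\alpha_{s-1}[Z]$ depend only on $Z$ and $s$.
\end{enumerate}
The description of a machine contains the sums in (M4). Of the rest configurations it contains only $C_{0,0}$.
\end{definition}

Condition (M2) will keep a machine still while its ports are being raised. Conditions (M3) and (M4) allow us to raise the ports without knowing the state of the computation.

\subsection{A Machine for Boolean Programs}

A \emph{program} is a list of instructions $z:=\neg(u\vee v)$ on Boolean variables, with $z\notin\{u,v\}$. We store the variables in three boxes, numbered modulo $3$. Each variable $z$ has three \emph{markers} $(z,1),(z,2),(z,3)$, and marker $(z,b)$ is in box $b$ exactly if $z$ is true. Thus the contents of any one box determine all variables. The instruction $z:=\neg(u\vee v)$ puts marker $(z,b)$ into
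\begin{equation}\label{eq:place}
\text{box } b \text{ if } \neg u\wedge\neg v,\qquad
\text{box } b+1 \text{ if } u,\qquad
\text{box } b+2 \text{ if } \neg u\wedge v .
\end{equation}
Exactly one of these conditions holds. Initially, the markers $(z,b)$ of false variables are in box $b+1$.

\begin{lemma}\label{lem:base}
Given a program, an initial assignment and $R$ in binary, we can construct in polynomial time a machine with horizon $R$ in which $C_{m,0}$ displays the placement of the markers after $m$ executions of the program. The shape $C_{m,0}$ can be computed efficiently from this placement.
\end{lemma}

\begin{proof}
There are three barriers of capacity $1/10$: the root, $J$ and $K$. The children of the head of the root are three \emph{boxes} and a fixed node, the \emph{rack}. Barrier $J$ is a child of the rack. The head of $J$ has two children, a fixed port and $K$. The children of the head of $K$ are three ports, the \emph{substitutes}. Box $c$ and substitute $c$ are the only nodes of their type. Each box has one fixed child, its \emph{tray}, and each tray has a fixed port as a child.

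Each marker is a port. It shares its type with three further ports, its \emph{blanks} $1,2,3$. Every tray, and the rack, has one child of this type. We maintain that blank $c$ is in box $c$ or on the rack. Hence box $c$ contains the marker exactly if it does not contain blank $c$.

Every port forms its own line and has drift zero. Each substitute has the total rate of its box, and all other ports have rate $5$. The terms with $t$ therefore cancel in every gain, and we omit them.

The machine has $18$ phases per instruction. Let $q$ be their total number, $\eps=1/(20Rq)$ and $\theta=\eps/2$. For $b\in\{J,K\}$ put $\alpha_s(b)=s\eps$ and $\varphi(b)=q\eps$. Every phase will consist of one move of gain $\eps$ across $J$ and $K$, so the capacities suffice. Pattern entries that we do not specify are zero.

A \emph{visit} takes three phases. It is specified by a marker and by one condition for each box. The condition for box $c$ is a conjunction of literals of the form ``marker $\mu$ is in box $c$'' or ``marker $\mu$ is not in box $c$''. Exactly one box must satisfy its condition.
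\begin{enumerate}
\item \emph{Fetch.} The port of tray $c$ gets $\eps$ minus the number of negative literals for box $c$. Each positive literal about $\mu$ adds $-1$ to blank $c$ of $\mu$, and each negative one adds $+1$. Then box $c$ has weight $\eps$ minus the number of violated literals. The only move swaps the satisfying box with its substitute. Afterwards the leaves on the rack see those in this box. Their gains are integers, so there is no further move.
\item \emph{Exchange.} All substitutes get value $1$, which rules out every swap of a box. To take the marker out of the fetched box, give it value $-\eps$. To put it from the rack into this box, give it value $\eps$. The only move swaps the marker with the blank that belongs to the fetched box.
\item \emph{Return.} All substitutes get value $\eps$. Only the substitute of the fetched box sees its partner. The only move brings this box back.
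\end{enumerate}
An instruction uses two visits for each of the three markers of $z$. The first fetches the box that contains the marker and takes the marker out. The second uses the conditions in~\eqref{eq:place} and puts the marker in. Here box $c$ reads $u$ and $v$ from the markers $(u,c)$ and $(v,c)$.

This proves (M1). Every node that is seen lies in $K$, and the node that sees it does not. With the choice of rates this gives (M2). Condition (M3) is vacuous.

For (M4), all boxes are back at the end of a cycle, so all markers and blanks are in the zone of the root. Apart from the terms with $t$, the sum of values in $K$ goes from $0$ to $\eps$ in a fetch, and from $2\eps$ to $3\eps$ in a return. It goes from $2-\eps$ to $2$ when a marker is taken out, and from $2$ to $2+\eps$ when it is put in. These numbers do not depend on the data. Zone $J$ never changes, and the zone of the root contains all remaining non-root nodes. So its sums are determined as well.
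\end{proof}

\subsection{Doubling the Number of Cycles}

\begin{lemma}[Doubling]\label{lem:double}
Let $\M$ be a machine with $q$ phases, horizon $2R$ and $G$ zones, and let $L=2q+1$. In polynomial time we can construct a machine $\M'$ with two phases and horizon $R$ such that the following hold.
\begin{enumerate}
\item[(1)] For $s\in\{0,1\}$, the shape $C'_{m,s}$ arises from $C_{2m+2s,0}$ by inserting new nodes in an efficiently computable way that depends only on $s$.
\item[(2)] $\M'$ has $G+L+3$ zones. The number of lines grows by $O(LG)$. The number of ports grows by $L$ per old line plus $O(LG)$. The number of new nodes is $O(L)$ times the new number of ports.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this subsection. Nodes of $\M$ are called \emph{old}, and data of $\M'$ carry a prime.

In phase~0, the new machine makes $L$ \emph{passes}. Pass $\ell$ brings the old zones to a station $S_\ell$, one after another, and raises their ports there. Between consecutive passes, $\M$ runs one phase. In total it runs $2q$ phases, that is, two cycles. In phase~1, the passes are undone while $\M$ stays still.

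Write $\ell-1=j_\ell q+s_\ell$ with $0\le s_\ell<q$. In phase~0 of cycle $m$, pass $\ell$ will find $\M$ in configuration $C_{2m+j_\ell,s_\ell}$.

\paragraph{Skeleton}
The new root is a barrier $H$ with head $h$. Two children of $h$ are barriers $J'$ and $S_L$. The head of $J'$ has two children, a barrier $K'$ and a fixed port of rate $5$ with zero drift and zero pattern entries. The \emph{stations} $S_L,\dots,S_1$ are nested. The head $h_\ell$ of $S_\ell$ has the child $S_{\ell-1}$, and $h_1$ has the old root as a child. All new barriers get capacity $\theta$. So does the old root, which no move of $\M$ crosses.

Between each old barrier $Z$ and its head we insert a path. It consists of a new head $h_Z$, followed by $L$ \emph{links} $P_{1,Z},\dots,P_{L,Z}$. New plain nodes have own weight zero unless stated otherwise.

\paragraph{Stacks}
For each old line $p_1,\dots,p_k$ we introduce $L$ types, its \emph{layers} $1,\dots,L$. A \emph{stack of height $\ell$} is a path of nodes of layers $\ell,\dots,1$. Its leaf is called a \emph{core}. We attach a stack of height $L$ to every $p_i$, and a stack of height $\ell$ to every $h_\ell$. The current child of $h_\ell$ in layer $\ell$ is the \emph{register} of this layer. The old ports become plain. The cores are ports of $\M'$ with rate $\rho(p_1)$ and drift $2\varphi(p_1)$.

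In phase~0, pass $\ell$ swaps the register of layer $\ell$ with the node of this layer below $p_1$. It then swaps the new register with the node below $p_2$, and so on up to $p_k$. We call these the \emph{stack swaps}. Phase~1 undoes the stack swaps of the line in reverse order.

The cores form a line of $\M'$. It lists the cores that are initially in $S_L,\dots,S_1$, followed by those initially below $p_1,\dots,p_k$. After pass $\ell$, the core below $p_i$ is number $L-\ell+i$ in this list, and the core in $S_\ell$ is number $L-\ell+k+1$. Thus, after pass $L$, the cores are located in list order at
\begin{equation}\label{eq:order}
p_1,\dots,p_k,\ S_L,\dots,S_1 .
\end{equation}

\paragraph{Stack Weights in Phase 0}
Let
\[\beta=\Bigl\lceil\sum_{v\text{ old}}\bigl(1+\max_{s<q}|\alpha_s(v)|+2R|\varphi(v)|\bigr)\Bigr\rceil .\]
Let $g$ assign $(\beta+1)2^i$ to the $i$-th old port. The sums of $g$ over distinct sets of ports differ by at least $\beta+1$. Put $\Delta=2(\beta+\sum_p g(p))+3$, and define on the old ports
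\[u_0=g,\qquad u_\ell=\alpha_{s_\ell}+j_\ell\varphi+\ell\Delta\rho\quad(0<\ell<L),\qquad u_L=g+L\Delta\rho .\]
Then $u_\ell(p)-u_{\ell-1}(p)\ge3$ for every $p$ and $\ell$. We choose own weights so that after pass $\ell$, and initially for $\ell=0$,
\begin{equation}\label{eq:ports}
w(p)=u_\ell(p)+2m\varphi(p)+t\rho(p).
\end{equation}

The last two terms are common to all cores of a line, so we omit them in this choice. We treat the layers $\ell=1,\dots,L$ in turn. Put $c_k=0$ and $c_{i-1}=c_i+u_\ell(p_i)-u_{\ell-1}(p_i)$. Nodes of layer $\ell$ that start in a station above $S_\ell$ get own weight zero. Choose the other own weights of the layer so that, just before pass $\ell$, the register has weight $c_0$ and the node below $p_i$ has weight $c_i$. This is possible because the positions and own weights of the lower layers are already determined. For layer~1 the chosen numbers are entries of $\alpha'_0$.

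Pass $\ell$ now raises $p_i$ by $c_{i-1}-c_i$. Finally, choose the own weight of $p_i$ so that its initial weight is $u_0(p_i)$. This gives~\eqref{eq:ports}.

\paragraph{Stack Weights in Phase 1}
Let $\Gamma$ be $\beta+3$ plus the sum of the absolute own weights of all old ports and all stack nodes other than cores. Number all cores so that the numbers increase along each line. In $\alpha'_1$, core number $i$ gets $\Gamma2^i$.

Consider two nodes of one type that are old nodes or stack nodes. Their local descendants contain disjoint non-empty sets of cores, of equal total rate. The pattern entries of these cores contribute at least $\Gamma$ in absolute value to the difference of the weights. All other terms contribute at most $\Gamma-3$. Hence
\begin{equation}\label{eq:apart}
\text{in phase 1, two such nodes always differ in weight by at least } 3 .
\end{equation}
Of two stack nodes, the one with the later core is heavier. Each stack swap of phase~0 replaces the core below a port by its predecessor in the line. So in phase~1 the reverse swap has gain at least $3$.

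\paragraph{Trips}
It remains to force the order of the stack swaps. A \emph{trip} is a pair $\tau=(\ell,Z)$ of a pass and an old zone. There are $N=LG$ trips, and each takes place once in each phase. Phase~0 runs the passes $1,\dots,L$, and pass $\ell$ visits the zones in the order $\sigma_{s_\ell}$. Phase~1 runs the passes $L,\dots,1$, each in the reverse of the order $\sigma_0$. By (M3), a trip meets at most one port of each line, and the ports are met in the order that the stack swaps require.

Besides its link $P=P_{\ell,Z}$, a trip has the following nodes. We state their positions in $C'_{m,0}$.
\begin{itemize}
\item A \emph{dummy} $D$, which is a child of $h_\ell$. The nodes $D$ and $P$ are the only ones of their type.
\item A \emph{token} $T$, which is a child of the head of $K'$, and a \emph{filler} $F$, which is a child of $D$. The tokens and fillers of all trips have one common type.
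\item Two \emph{keys} with a type of their own. One is a child of $T$, the other of $h_Z$. In either phase we write $X$ for the key that starts in $T$, and $Y$ for the other.
\item Five \emph{ratchets}. A ratchet is a pair of ports with a type of their own, one attached to a head and one to another node. There is a ratchet between each of $h,h_\ell$ and each of $X,Y$, and one between $h$ and $F$.
\end{itemize}
There are also two \emph{idle tokens} of the token type. One is a child of $h$, the other of the head of $K'$. In $C'_{m,1}$ the idle tokens have changed places, as have the keys of each trip and the ports of each ratchet. The stacks are as after pass $L$.

Every dummy, token, filler and key has a fixed port as an additional child. This lets us prescribe its initial weight separately for each phase. The additional port has rate $1$ in a key or in a token $T$, rate $3$ in a filler, rate $4$ in an idle token, and rate $\rho[Z]-4$ in a dummy. Ratchet ports have rate $1$. Thus keys have total rate $3$, nodes of the token type have total rate $4$, and both $D$ and $P$ have total rate $\rho[Z]$. Every new port other than a core forms its own line.

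The types can be ordered as required. Additional ports, ratchets, keys, tokens and layers come below all old types, in this order. The path below $Z$ comes just below the type of $Z$. The rest of the skeleton comes on top.

\paragraph{The Script}
Put $\eps=\theta/(13RN)$ and $\theta'=\eps/(2G)$. The intended course of a phase, its \emph{script}, performs the ten steps of Table~\ref{tab:trip} for each trip in turn. In the first trip, the previous token is the idle token at $h$. The script closes with one more step~1, which swaps the last token with the other idle token. The following swaps are interleaved arbitrarily within the stated limits.
\begin{enumerate}
\item[(a)] The ratchet of $F$ is swapped between steps 3 and 9.
\item[(b)] The stack swaps of pass $\ell$ for the old ports of $Z$ take place between steps 5 and 7.
\item[(c)] In phase 0 and for $\ell<L$, machine $\M$ runs phase $s_\ell$ of cycle $2m+j_\ell$. It does so between step~7 of the last trip of pass $\ell$ and step~5 of the next trip.
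\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|l|c||c|l|l}
Step & Swap & Gain & Zone of $T$ & $w(T)-4t$ & $w(D)$\\\hline\hline
1 & (previous token, $T$) & $\eps$ & $H$ & $W$ & $\pi-1$\\
2 & ratchet of $h$ and $X$ & $1$ & $H$ & $W+1$ & $\pi-1$\\
3 & $(T,F)$ & $\eps$ & $S_\ell$ & $W+1$ & $\pi-1+\eps$\\
4 & ratchet of $h_\ell$ and $X$ & $1$ & $S_\ell$ & $W+2$ & $\pi+\eps$\\
5 & $(D,P)$ & $\eps-\xi$ & $Z$ & $W+2$ & $\pi+\eps$\\
6 & $(Y,X)$ & $\lambda-2\eps$ & $Z$ & $W+\lambda+2-2\eps$ & $\pi+\lambda-\eps$\\
7 & $(P,D)$ & $\eps+\xi$ & $S_\ell$ & $W+\lambda+2-2\eps$ & $\pi+\lambda-\eps$\\
8 & ratchet of $h_\ell$ and $Y$ & $1$ & $S_\ell$ & $W+\lambda+3-2\eps$ & $\pi+\lambda+1-\eps$\\
9 & $(F,T)$ & $\eps$ & $H$ & $W+\lambda+3-2\eps$ & $\pi+\lambda+1$\\
10 & ratchet of $h$ and $Y$ & $1$ & $H$ & $W+\lambda+4-2\eps$ & $\pi+\lambda+1$
\end{tabular}
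\caption{One trip. The last three columns describe the state after the step.}\label{tab:trip}
\end{table}

\paragraph{Trip Weights}
Only the odd steps cross barriers. By (M4), the barriers that each of them crosses are known in advance. Let $f(b)$ be $\eps$ times the number of steps in one phase that cross $b$. This number is the same for both phases. For every barrier put
\[\alpha'_0(b)=\alpha_0(b),\qquad \alpha'_1(b)=\alpha_0(b)+2\varphi(b)+f(b),\qquad \varphi'(b)=2\varphi(b)+2f(b),\]
where $\alpha_0$ and $\varphi$ are zero on new barriers.

Fix a phase and a trip $(\ell,Z)$. Let $\lambda$ be the total gain of its stack swaps. Zone $Z$ contains a port, so $\lambda\ge3$. Let $\pi$ be the weight of $P$ at step~5, calculated with zero noise and with gain $\eps$ for every earlier odd step. This is a sum over the old nodes of $Z$. The ports contribute their weights, the plain nodes their own weights, and the barriers their values.

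Both numbers can be computed without knowing the state of $\M$. In phase~1, and in phase~0 if $s_\ell=0$, the nodes of $Z$ are known by (M4). Otherwise we use~\eqref{eq:ports} and the sums in (M4). In all cases $\lambda$ is independent of $m$ and $t$, and
\[\pi=\text{constant}+t\,\rho[Z]+m\,(2\varphi[Z]+2f[Z]),\]
where $f$ is zero on non-barriers. The coefficients of $t$ and $m$ are the same in both phases. We give the port of $D$ the drift $2\varphi[Z]+2f[Z]$. All other additional ports and all ratchet ports get drift zero.

Under a noise $\nu'$, the weight of $P$ at step~5 is $\pi+\xi$ with $\xi=\nu'[Z]\in[0,\eps/2]$. These errors do not accumulate, because steps 5 and 7 cross the same barriers and have total gain exactly $2\eps$.

Let $W=0$ for the first trip of the phase, and let the next trip have $W^+=W+\lambda+4-3\eps$. We choose the remaining pattern entries from the leaves upwards, so that at the start of the phase
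\begin{gather*}
w(X)=3t,\qquad w(Y)=3t+\lambda+2-2\eps,\\
w(T)=4t+W,\qquad w(F)=4t+W+1-\eps,\qquad w(D)=\pi-1 .
\end{gather*}
In each ratchet the port at the head is the heavier one, by $\lambda+2$ for the ratchet of $F$ and by $1$ for the others. The idle token at $h$ has weight $4t+\eps$. The other idle token has weight $4t+W^+$, for the value $W^+$ of the last trip. These choices give the entries of Table~\ref{tab:trip}. The construction of $\M'$ is complete.

\paragraph{The Script Can Be Followed}
Fix a phase $s$ of cycle $m<R$, a shift $t$ and a noise $\nu'$. For a barrier $b$, let $\nu(b)$ be $\nu'(b)+(2m+s)f(b)$ plus the gains of the steps that have crossed $b$ so far in this phase. A phase has $5N+1$ odd steps, so
\[0\le\nu(b)\le\theta'+2R(5N+1)\eps\le\theta .\]
New barriers and the old root have value $\nu(b)$. Every other old barrier has the value that it has in $\M$ under the noise $\nu$. Thus no step violates a capacity. All steps, and all swaps in (a) and (b), have positive gain. So they are available when the script calls for them.

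Give each old port its current weight as its value, and let the other old nodes keep their values. We call this the \emph{induced load} of $\M$. Old nodes have the same weights in $\M'$ as in $\M$ under this load. If no link is in a station, a swap of old nodes is available in $\M'$ exactly if it is available in $\M$. Moving a link to a station only removes ancestor relations between old nodes. In that case, availability in $\M'$ still implies availability in $\M$.

After pass $\ell<L$ of phase~0, equation~\eqref{eq:ports} shows that the induced load is
\[\alpha_{s_\ell}+(2m+j_\ell)\varphi+(t+\ell\Delta)\rho+\nu .\]
The swaps of new nodes between a step~7 and the next step~5 have no old node on their paths. Hence (M1) applies, and (c) can be carried out. In particular, every initial segment of the script extends to a complete script.

\paragraph{The Script Is Forced}
Consider the tree after an initial segment of the script. We show, type by type, that every available swap is one that the script allows next.

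\smallskip\noindent\emph{Ratchets and keys.}
The two nodes of such a type always differ in weight by at least $1$. Only the one attached to the head can see the other. So their swap is available exactly if it has not yet been made and the other node is in the zone of this head. Key $X$ enters $H$, $S_\ell$ and $Z$ in steps 1, 3 and 5. Key $Y$ enters $S_\ell$ and $H$ in steps 7 and 9. The filler enters $H$ in step~3. In each case the swap becomes available exactly when the script allows it.

\smallskip\noindent\emph{Tokens and fillers.}
Only the child of $h$ sees nodes of this type, and it sees them across a barrier. A partner must therefore be lighter by at most $1/10$. We omit the term $4t$. During a trip, the previous token has weight $W+\eps$, and all other nodes of this type that were used earlier have weight at most $W-1+2\eps$. The next token has weight $W^+$, and all other nodes used later have weight at least $W^++1-\eps$. The child of $h$ successively has the weights
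\[W,\quad W+1,\quad W+1-\eps,\quad W+\lambda+3-\eps,\quad W+\lambda+3-2\eps,\quad W^++\eps .\]
The third and fourth belong to $F$, before and after its ratchet is swapped. The first, third and fifth admit no partner. The second admits only $F$. The fourth admits only $T$, and only after step~8. The sixth admits only the next token.

\smallskip\noindent\emph{Stack nodes.}
Only the register sees nodes of its layer $\ell$. It shares its zone with one of them only between steps 5 and 7 of a trip of pass $\ell$ that carries a port of its line. The swap is then the scripted one, and after it the gain is negative.

It remains to exclude swaps across a barrier. In phase~1 this follows from~\eqref{eq:apart}. In phase~0, again omit the common terms of the line. Before pass $\ell$ the register has weight $c_0$. Since weights never decrease, the nodes that it sees have weight at most $c_1\le c_0-3$. During the pass the weights are $c_0,\dots,c_k$, which are at least $3$ apart. After the pass the register has weight $0$, and no node of its layer is lighter.

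\smallskip\noindent\emph{Links and dummies.}
Whenever one of $D$ and $P$ sees the other, they lie in different zones. Consider the scripted swaps whose path contains $P$. Those that cross $Z$ have total gain at most $1/10$. Every other one is a stack swap or a step~6, and has gain greater than $2$. We distinguish five periods.
\begin{itemize}
\item At all times before step~4 of this trip, $w(D)\in\{\pi-1,\pi-1+\eps\}$. The weight of $P$ will be $\pi+\xi$ at step~5. So it is now at least $\pi-1/10$ or at most $\pi+\xi-2$. The gain is negative or exceeds $1/10$.
\item Between steps 4 and 5, the script allows the swap unless a phase of $\M$ is unfinished. In that case this is the first trip of its pass, so $Z=J$. By (M1), the last move of the unfinished phase will raise $w(P)$ by more than $\theta$. The gain of $(D,P)$ thus exceeds $\theta$. The swap would cross the old root, which has capacity $\theta$, so it is not available.
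\item Between steps 5 and 7, $w(P)=\pi+\xi+\lambda_0$, where $\lambda_0\in\{0,\lambda\}\cup[3,\lambda-3]$ is the gain of the stack swaps of this trip so far. Before step~6 the gain of $(P,D)$ is $\lambda_0+\xi-\eps$, which is negative or exceeds $2$. After step~6 it is $\lambda_0-\lambda+\xi+\eps$, which is positive only when all these stack swaps are done.
\item Between steps 7 and 8, $D$ is lighter than $P$.
\item At all times after step~8, $w(D)\in\{\pi+\lambda+1-\eps,\pi+\lambda+1\}$. The weight of $P$ is at most $\pi+\lambda+\xi+1/10$ or at least $\pi+\lambda+2$. The gain exceeds $1/10$ or is negative.
\end{itemize}

\smallskip\noindent\emph{Old nodes.}
While $\M$ runs a phase according to (c), the script allows all its moves. At all other times the old nodes are in a rest configuration, except that one link may be in a station. Suppose an old node $y$ sees $x$. By (M2), the swap $(y,x)$ needs a gain in $(0,1/10]$. In phase~1 this is excluded by~\eqref{eq:apart}.

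In phase~0, let pass $\ell$ be the one that belongs to this rest configuration. Call an old port \emph{raised} if its stack swap of pass $\ell$ has been made. Let $r_x$ and $r_y$ be the total rates of the raised ports among the local descendants of $x$ and $y$. By~\eqref{eq:ports} and $\rho[x]=\rho[y]$, the gain is
\[(r_y-r_x)\Delta+E,\qquad\text{where } |E|\le\beta+\sum_p g(p)<\Delta-1 .\]
Rates are integers, so a move requires $r_x=r_y$. The nodes $x$ and $y$ belong to different zones of $\M$, and at most one zone is partly raised. Hence either none or all of their local ports are raised. Their weights are therefore the same as if all old ports were at level $u_i$, for one $i\in\{\ell-1,\ell\}$. There are three cases.
\begin{itemize}
\item If $i\in\{0,L\}$, the choice of $g$ makes the weights differ by at least $1$.
\item If $i=\ell-1>0$, this is the load at the end of the preceding phase of $\M$, under the current noise $\nu$. By (M1), no move is available.
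\item If $i=\ell<L$, this is the load at the start of the next phase of $\M$. By (M1), the swap is available only if $x$ belongs to $K$, the last zone of the pass. The ports of $x$ are raised and (c) has not begun, so we are between steps 5 and 7 of the trip $(\ell,K)$. But then $x$ is in the station, and $y$ does not see it.
\end{itemize}

\paragraph{Completing the Proof of Lemma~\ref{lem:double}}
By induction, the maximal sequences of moves are exactly the complete scripts. They end in the stated configurations, with the barrier values prescribed by $\alpha'_0$, $\alpha'_1$ and $\varphi'$. The first and the last move are steps~1. Such a move has its lower node in $K'$, crosses $J'$ and has gain $\eps>\theta'$. This proves (M1) and statement~(1).

In a rest configuration of $\M'$, the analysis above shows that nodes of a new type see each other only across barriers. For old types this follows from (M2) for $\M$. Old nodes keep their total rates, the rates within each new type agree, and each zone has rate at least $5$. This proves (M2).

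By~\eqref{eq:order}, condition (M3) holds for
\[\sigma'_0=(J',H,S_L,\dots,S_1,\sigma_0,K'),\qquad \sigma'_1=(J',H,\sigma_0,S_L,\dots,S_1,K').\]
The zone of every node in $C'_{m,s}$ is computable and depends only on $s$, and for barriers it does not depend on $s$. Between $s=0$ and $s=1$, cores are permuted within their lines, and all other ports that change their zone have drift zero. Swaps preserve the total rate of each zone. This proves (M4).

Finally, each old line yields one line that is longer by $L$, and each trip has a constant number of nodes. This gives statement~(2). \qed

\subsection{Reachable Local Optima}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a deterministic polynomial-space Turing machine for $\mathcal L$. We may assume that it has a unique accepting and a unique rejecting configuration, that both are their own successors, and that one of them is reached on input $\omega$ in fewer than $2^k$ steps. Here $k\ge1$ is polynomial in $|\omega|$.

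Write a program that computes the successor configuration in auxiliary variables, and then copies it back by double negation. Every variable is written, and auxiliary variables are written before they are read. So the placement of the markers after an execution depends only on the configuration at its start. After $2^k$ executions we obtain one of two distinct placements, according to whether $\omega\in\mathcal L$. Both can be computed in polynomial time.

Let $\M_0$ be the machine of Lemma~\ref{lem:base} with horizon $2^k$. Apply Lemma~\ref{lem:double} $k$ times to obtain $\M_1,\dots,\M_k$. The last machine has horizon~$1$. Consider phase~0 of its only cycle, with $t=0$ and zero noise. This is an ordinary typed tree, and all its maximal sequences of moves end in the same shape. By Lemma~\ref{lem:double}~(1), this shape arises from configuration $C_{2,0}$ of $\M_{k-1}$. That one arises from $C_{4,0}$ of $\M_{k-2}$, and so on down to $C_{2^k,0}$ of $\M_0$. Each insertion of nodes is efficiently computable. Thus the two possible placements give two computable final shapes. Lemma~\ref{lem:realize} turns the initial tree and these shapes into $\F$, $\F^+$ and $\F^-$.

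It remains to bound the size. The parameter $L$ is polynomial in the first application and equals $5$ afterwards. By Lemma~\ref{lem:double}~(2), the number of zones stays polynomial. Consequently, so do the numbers of lines, of ports and of nodes, in this order. Let $n$ bound the number of nodes. In each machine, $1/\theta$ is an integer and all numbers are integer multiples of $\theta$. One application multiplies $1/\theta$ by $26RNG$, and the largest rate by at most $n$. It multiplies the largest absolute value of any number by at most $2^{O(n)}R$ times the largest rate. Each application therefore adds polynomially many bits.
\end{proof}

We call a search problem \PSPACE-complete if it can be solved in polynomial space and every language in \PSPACE\ can be decided in polynomial time with one call to it.

\begin{theorem}\label{thm:local}
Given a financial network, it is \PSPACE-complete to find a local optimum that is reachable by semi-positive swaps. Hardness holds for every monotone allocation rule, even for debt trees in which every bank has at most two debtors.
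\end{theorem}

\begin{proof}
Performing semi-positive swaps until none is left takes polynomial space. Hardness follows from Theorem~\ref{thm:main}.

To bound the degrees, we modify the typed tree before applying Lemma~\ref{lem:realize}. The only siblings of equal type are the tokens below the heads of the barriers $K'$, and they see no node. Give each of these positions its own fixed parent of own weight zero. Now let $v$ be any node with children $x_1,\dots,x_d$, in increasing order of type. Replace $v$ by a downward path $v=v_1,\dots,v_d$, and attach $x_i$ to $v_i$. The added nodes are fixed and have own weight zero.

A node that $x_i$ sees lies strictly below a sibling of larger type, so $x_i$ still sees it across the same barriers. No new pair arises, because siblings have distinct types. The sequences of moves are thus unchanged, and the final position of the markers decides whether $\omega\in\mathcal L$.
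\end{proof}

An algorithm for \textsc{SemiSwap} has to produce the sequence of swaps as well. On our instances it cannot run in polynomial time, even if $\textsf{P}=\PSPACE$, since every maximal sequence contains all $2^k$ executions of the program.

\subsection{Trees with Large Liabilities}

The algorithm of~\cite{FHW} assumes both constant degrees and sufficient residuals. By Theorem~\ref{thm:local}, constant degrees alone do not help. In trees, large liabilities alone do.

\begin{proposition}\label{prop:easy}
Consider a debt tree in which every liability is at least the sum of all external assets. A sequence of at most $n^2$ semi-positive swaps to a local optimum can be computed in polynomial time.
\end{proposition}

\begin{proof}
The capacity condition in Lemma~\ref{lem:tree} always holds. Call a semi-positive swap $(y,x)$ a \emph{root swap} if $y$ is a child of the root. As long as there is a root swap, perform one with the lightest lower node. Then recurse in the subtrees of the children. The recursion preserves the node set and the weight of each of these subtrees, and it decreases no weight. So it creates no root swap. It suffices to show that a root with $d$ children makes at most $dn$ root swaps.

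View the positions of the children as $d$ slots, each with a fixed liability. At a given time, let $\mu$ be the least weight of a lower node of a root swap, with $\mu=\infty$ if there is none. Call a slot \emph{settled} if its node has weight at most $\mu$. We claim that no later root swap changes the subtree in a slot that is settled at this time. Suppose $(y,x)$ is the first that does.

If $y$ is in a settled slot, then at the given time $x$ was lighter than $y$ and outside its subtree. It was not a child of the root, since it would then be in a settled slot and still be there. So $(y,x)$ was a root swap with $w(x)<\mu$. Otherwise $x$ lies strictly inside the subtree of a settled slot, so $w(x)<\mu$. The slot of $y$ was not settled, so it held a node heavier than $x$, and again $x$ was the lower node of a root swap. Both cases contradict the definition of $\mu$.

Cut the sequence of root swaps into maximal stretches in which the weights of the lower nodes strictly decrease. The weight of a node never decreases, so a stretch has at most $n$ swaps. After the last swap of a stretch, the slot that it used is settled. Hence there are at most $d$ stretches.
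\end{proof}

\section{Optimization}\label{sec:opt}

We next consider the best assets that can be obtained by a sequence of semi-positive swaps. The outcome of the simulation is visible in the assets of one bank. One more equality test amplifies this difference.

\begin{lemma}\label{lem:witness}
In Theorem~\ref{thm:main}, we can also compute a fixed non-barrier node $v$ whose weight is larger in $\F^+$ than in $\F^-$. In the final network, every barrier other than the root has weight strictly below its liability.
\end{lemma}

\begin{proof}
The two networks differ only in how the subtrees of markers and blanks are distributed over the three trays and the rack. So the weights of these four nodes have the same sum in both. Some tray has different contents. At the end, the ports of $\M_{k-1}$ are at level $u_L=g+L\Delta\rho$. The two sets of such ports in this tray are distinct and have equal rates. By the choice of $g$, the tray has different weights in the two networks. Hence one of the four nodes is heavier in $\F^+$.

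The second claim holds because we use zero noise, while (M1) guarantees that the capacities also suffice for positive noise.
\end{proof}

\begin{theorem}\label{thm:opt}
Let $p$ be a polynomial with non-negative coefficients. For debt trees with $n$ banks, it is \PSPACE-hard to approximate (1) the maximal reachable total assets of a given bank within a factor of $2^{p(n)}$, and (2) the maximal reachable sum of total assets within a factor of $n/4$.
\end{theorem}

\begin{proof}
Let $\F$ have $n_0$ banks and root $r$, let $v$ be as in Lemma~\ref{lem:witness}, and put $k=4n_0$. Multiply all numbers by $k+2$. Let $w^+$ be the resulting weight of $v$ in $\F^+$. Attach a path $z_k\to\dots\to z_1\to v$ of banks with external assets $1$, and lower the external assets of $v$ by $k$. No old weight changes.

Add a new root with external assets $1$ and three children. The first is $r$, with liability $w(r)+1$. The second is a leaf $d$ of the type of $v$, with external assets $w^++1$. The third is a leaf $y$ of the type of $z_k$, with external assets $W$. The banks $z_i$ have distinct new types. There are now $n=5n_0+3$ banks. Let $S$ be the sum of all external assets other than $W$, and choose an integer $W>nS2^{p(n)}$ of polynomial length. Give the non-barrier types distinct liabilities that exceed $S+W$ and all barrier liabilities.

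The only new candidates for semi-positive swaps are $(d,v)$ and $(y,z_k)$. As long as $v$ is below $r$, both have $r$ on their path, so they require a gain of at most $1$.

If $\omega\notin\mathcal L$, the weight of $v$ stays below $w^+$, and neither swap ever becomes semi-positive. Then $a_{z_1}\le S$, and the sum of all assets is at most $2W+nS\le3W$.

If $\omega\in\mathcal L$, run the simulation to its end. Now $(d,v)$ has gain $1$, and it is semi-positive by Lemmas~\ref{lem:tree} and~\ref{lem:witness}. It makes $v$ a child of the new root, so $(y,z_k)$ becomes semi-positive. After this swap, the banks $z_1,\dots,z_{k-1}$, $v$, $y$ and the root each have assets at least $W$. The gap is at least $W/S>2^{p(n)}$ for bank $z_1$, and at least $(k+2)/3>n/4$ for the sum.
\end{proof}

Statement (2) is tight for debt trees up to a constant factor. The root holds the sum of all external assets and no bank can hold more, so the empty sequence is an $n$-approximation.

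\section{Reachability}\label{sec:reach}

\begin{theorem}\label{thm:reach}
Given two financial networks, it is \PSPACE-complete to decide whether the second is reachable from the first by semi-positive swaps. Hardness holds for every monotone allocation rule, even if both networks are trees.
\end{theorem}

\begin{proof}
A sequence can be guessed one swap at a time in polynomial space, and nondeterministic polynomial space equals \PSPACE~\cite{Savitch}. For hardness, take $\F$ and $\F^+$ from Theorem~\ref{thm:main}. If $\omega\in\mathcal L$, then $\F^+$ is reachable. Otherwise every reachable network leads on to $\F^-$. The bank of Lemma~\ref{lem:witness} is heavier in $\F^+$ than in $\F^-$, and weights never decrease. So $\F^+$ is not reachable.
\end{proof}

\section{Conclusion}

Semi-positive debt swaps never reduce the assets of any bank, and yet they can carry out every polynomial-space computation. This happens already in trees, where clearing is trivial and the allocation rule plays no role. The hardness comes from edges that are almost fully paid, which make a swap wait until two payments nearly agree.

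Our lower bounds concern networks that the banks can reach through semi-positive swaps. A regulator might instead rearrange many claims at once. Finding a local optimum in this way is a problem in \PLS, and our reduction does not determine its complexity.

\begin{openproblem}
Given a financial network, is it \PLS-complete to permute the creditors among edges of equal liability so that no bank loses assets and no semi-positive swap remains?
\end{openproblem}

\end{document}
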